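\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[An elementary proof of the two-piece property]{An elementary proof of the two-piece property for free boundary minimal hypersurfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lima and Menezes that a compact embedded free boundary minimal hypersurface of the unit ball is cut into exactly two connected pieces by any hyperplane through the center which does not contain it. The proof applies the first and second derivative tests to one explicit function of two points. It is the same in all dimensions, and it treats transverse and tangent hyperplanes together.
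\end{abstract}

\maketitle

\section{Introduction}

Ros \cite{R} discovered that the equators of $\Sp^3$ cut a closed embedded minimal surface into just two pieces. Lima and Menezes established the free boundary counterpart, first for surfaces \cite{LM1} and then in all dimensions \cite{LM2}. The property is predicted by the conjecture of Fraser and Li \cite{FL} on the first Steklov eigenvalue, and it is an ingredient in the characterization of the critical catenoid by Kusner and McGrath \cite{KM}.

The purpose of this paper is to prove the theorem of \cite{LM2} using only calculus.

\begin{thmA}[The two-piece property]
Let $M$ be a compact embedded free boundary minimal hypersurface of the unit ball $\B^{n+1}$, and let $P$ be a hyperplane through the origin with $M\not\subset P$. Then $M\setminus P$ has exactly two connected components, one on each side of $P$.
\end{thmA}

The idea is as follows. Let $f$ be the height above $P$, and consider
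\[
Q_0(x,y)=\frac{f(x)f(y)}{|x-y|^2}.
\]
Suppose $x$ and $y$ range over different components of $M\cap\{f>0\}$. By Taylor's formula, $Q_0$ is small when either point is close to $P$, even if the components touch along $P$ (Lemma \ref{lem-sep}). Hence $Q_0$ has a maximum, and a local maximum persists when $f$ is replaced by $f+\eps(2+|x|^2)$ with $\eps>0$ small. After this replacement, the first derivative test excludes a local maximum on the free boundary, and the second derivative test excludes one in the interior (Proposition \ref{prop-max}).

The original proof minimizes area among currents with partially free boundary. It relies on interior and free boundary regularity for the minimizers, a classification of stable hypersurfaces with singularities, the structure of nodal sets, and maximum principles for varifolds and at corners. It also uses a rigidity result for mean convex regions \cite[Theorem B]{LM2}, which we neither need nor reprove. A rotation argument was proposed by Barbosa, de Carvalho and Santos \cite{BCS}, following Assimos \cite{As}. It addresses the intersection of $M$ with a \emph{closed} halfball, and so it does not exclude two pieces that touch along $P$.

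The work closest to ours is that of Naff and Zhu \cite{NZ1,NZ2}, who deduce two-piece properties from half-space versions of Frankel's intersection theorem \cite{F}, in more general ambient spaces. One of their two methods avoids area minimization. It pushes the equatorial disk to infinity by a conformal change, a device they trace back to Ilmanen \cite{I}, and studies distance functions in the new metric by comparison geometry for the Bakry--\'Emery--Ricci curvature. Their intersection theorems (\cite[Theorem 5]{NZ1}, \cite[Theorem 3.5]{NZ2}) assume disjoint boundaries, so touching pieces require a further step (see \cite[Corollary 3.6]{NZ2}).

Since $1+1/(2Q_0)$ is the hyperbolic cosine of the distance in the half-space model of hyperbolic space, the geometric idea behind our proof is already present in their work. What we add is the perturbation, which makes both derivative tests strict, and Lemma \ref{lem-sep}, which handles touching pieces. With these, no curvature comparison, nonsmooth distance function or strong maximum principle is needed. The way we match the two tangent spaces by a reflection is borrowed from the two-point arguments of Andrews \cite{An} and Brendle \cite{B1}; see also the survey \cite{B2}. None of the results mentioned above is used in what follows.

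\section{Preliminaries}

\subsection{Free boundary minimal hypersurfaces}

We write $\B^{n+1}$ for the closed unit ball of $\R^{n+1}$ and $\Sp^n$ for its boundary.

\begin{definition}
A smooth hypersurface $M\subset\B^{n+1}$ with $\partial M\subset\Sp^n$ is a \emph{free boundary minimal hypersurface} if its mean curvature vector $\vec H$ is zero and it is orthogonal to $\Sp^n$ along $\partial M$, that is, its outward unit conormal is $\nu(x)=x$.
\end{definition}

In the rest of the paper $M$ is such a hypersurface, compact and embedded. We do not assume that it is connected or orientable. Fix a unit vector $v$ and set
\[
f(x)=\langle x,v\rangle,\qquad M^+=M\cap\{f>0\},\qquad M^-=M\cap\{f<0\}.
\]
Since $\Delta_M x=\vec H=0$, we have
\begin{equation}\label{eq-lap}
\Delta_M f=0,\qquad \Delta_M|x|^2=2n.
\end{equation}

The first lemma is a standard fact.

\begin{lemma}\label{lem-sign}
If $f$ is not identically zero on $M$, then $M^+$ and $M^-$ are both nonempty.
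\end{lemma}

\begin{proof}
Let $u=1+|x|^2$. On $\partial M$ we have $\partial_\nu u=u$ and $\partial_\nu f=f$. By \eqref{eq-lap} and Green's formula,
\[
2n\int_M f=\int_M(f\Delta_M u-u\Delta_M f)=\int_{\partial M}(f\,\partial_\nu u-u\,\partial_\nu f)=0,
\]
so $f$ changes sign.
\end{proof}

The next lemma is the place where embeddedness matters.

\begin{lemma}\label{lem-sep}
There is a constant $C>0$ such that $f(x)\le C|x-y|^2$ whenever $x$ and $y$ belong to different components of $M^+$.
\end{lemma}

\begin{proof}
Cover $M$ by the images of finitely many local parametrizations $\varphi$, each defined on a ball or halfball of $\R^n$. Taking these small enough, we may assume that $\varphi^{-1}$ is Lipschitz for the Euclidean distance and that $f\circ\varphi$ has bounded second derivatives. As $M$ is compact and embedded, there is $r>0$ (a Lebesgue number of the cover) such that any $x,y\in M$ with $|x-y|<r$ lie in one of these images.

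Let $x$ and $y$ be in different components of $M^+$. If $|x-y|\ge r$, then $f(x)\le1\le r^{-2}|x-y|^2$. Otherwise write $x=\varphi(a)$, $y=\varphi(b)$, and put
\[
h(t)=f\bigl(\varphi(a+t(b-a))\bigr),\qquad 0\le t\le 1.
\]
Then $|h''|\le C_1|a-b|^2\le C_2|x-y|^2$, with constants independent of $x$ and $y$. The function $h$ is positive at both endpoints. It is not positive everywhere, since no path in $M^+$ joins $x$ to $y$. Thus its minimum is attained at some $t_0\in(0,1)$, where $h(t_0)\le0$ and $h'(t_0)=0$. Taylor's formula at $t_0$ gives $f(x)=h(0)\le\frac12C_2|x-y|^2$.
\end{proof}

\subsection{A function of two points}

For $\eps\ge0$ and $x\neq y$ define
\[
g(x)=f(x)+\eps(2+|x|^2),\qquad Q_\eps(x,y)=\frac{g(x)g(y)}{|x-y|^2}.
\]
The Euclidean gradient of $g$ is $Dg(x)=v+2\eps x$. Below, local maxima are relative to $M\times M$, and either point is allowed to lie on $\partial M$.

\begin{proposition}\label{prop-max}
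If $\eps>0$, then $Q_\eps$ has no local maximum at a pair of distinct points of $M^+$.
\end{proposition}

\begin{proof}
Suppose there is a local maximum at such a pair $(p,q)$. Put $\lambda=Q_\eps(p,q)$ and $w=p-q$. Then
\[
Z(x,y)=g(x)g(y)-\lambda|x-y|^2
\]
also has a local maximum at $(p,q)$, and $Z(p,q)=0$. Since $\lambda=g(p)g(q)/|w|^2$, the Euclidean gradients of $Z$ in $x$ and in $y$ at $(p,q)$ are $g(q)N_p$ and $g(p)N_q$, where
\[
N_p=Dg(p)-\frac{2g(p)}{|w|^2}\,w,\qquad N_q=Dg(q)+\frac{2g(q)}{|w|^2}\,w.
\]
Note that $g(p)$ and $g(q)$ are greater than $2\eps$.

\begin{claim}\label{claim-int}
Neither $p$ nor $q$ lies on $\partial M$.
\end{claim}

If $p\in\partial M$, the derivative of $Z(\cdot,q)$ along the outward conormal $\nu(p)=p$ is nonnegative, that is, $\langle N_p,p\rangle\ge0$. However, $|p|=1$ gives
\[
\langle Dg(p),p\rangle=g(p)-\eps,\qquad 2\langle w,p\rangle=|w|^2+1-|q|^2\ge|w|^2,
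\]
and hence $\langle N_p,p\rangle\le-\eps<0$. So $p\notin\partial M$, and by symmetry $q\notin\partial M$.

\begin{claim}\label{claim-refl}
The reflection $R\xi=\xi-2\langle\xi,w\rangle w/|w|^2$ maps $T_pM$ onto $T_qM$.
\end{claim}

By Claim \ref{claim-int} and the first derivative test,
\begin{equation}\label{eq-first}
N_p\perp T_pM,\qquad N_q\perp T_qM.
\end{equation}
From the definitions,
\begin{align*}
\langle N_p+N_q,w\rangle&=2\langle v+\eps(p+q),\,p-q\rangle-2\bigl(g(p)-g(q)\bigr)=0,\\
N_p-N_q&=2\left(\eps-\frac{g(p)+g(q)}{|w|^2}\right)w.
\end{align*}
Thus $R$ fixes $N_p+N_q$ and reverses $N_p-N_q$, which means that $RN_p=N_q$. Moreover $N_p\ne N_q$, because $g(p)+g(q)>4\eps\ge\eps|w|^2$. Being distinct and of equal length, $N_p$ and $N_q$ are both nonzero. Since $M$ is a hypersurface, \eqref{eq-first} now says that $T_pM=N_p^\perp$ and $T_qM=N_q^\perp$, and the claim follows.

\medskip

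We finish with the second derivative test. Let $e_1,\dots,e_n$ be an orthonormal basis of $T_pM$. By Claim \ref{claim-refl}, $Re_1,\dots,Re_n$ is an orthonormal basis of $T_qM$. Let $\alpha_i$ and $\beta_i$ be the geodesics of $M$ starting at $p$ and $q$ with velocities $e_i$ and $Re_i$, and put $c_i=2\langle e_i,w\rangle/|w|^2$. By \eqref{eq-first} and the identity $\langle Re_i,w\rangle=-\langle e_i,w\rangle$, at $t=0$ we have
\[
(g\circ\alpha_i)'=c_i\,g(p),\qquad (g\circ\beta_i)'=c_i\,g(q),\qquad \alpha_i'-\beta_i'=c_i\,w.
\]
Therefore, at $t=0$,
\begin{align*}
0\ge\frac{d^2}{dt^2}Z(\alpha_i,\beta_i)
&=g(q)\,(g\circ\alpha_i)''+g(p)\,(g\circ\beta_i)''-2\lambda\langle w,\alpha_i''-\beta_i''\rangle\\
&\qquad+2c_i^2\bigl(g(p)g(q)-\lambda|w|^2\bigr).
\end{align*}
The last term is $2c_i^2Z(p,q)=0$. Now sum over $i$. We have $\sum_i\alpha_i''=\vec H(p)=0$ and $\sum_i\beta_i''=\vec H(q)=0$, while $\Delta_Mg=2n\eps$ by \eqref{eq-lap}. We obtain
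\[
0\ge g(q)\,\Delta_Mg(p)+g(p)\,\Delta_Mg(q)=2n\eps\bigl(g(p)+g(q)\bigr)>0,
\]
a contradiction.
\end{proof}

\section{The two-piece property}

Take $v$ to be a unit normal of $P$, so that $M\setminus P=M^+\cup M^-$. If $M\not\subset P$, these two disjoint open subsets of $M$ are nonempty by Lemma \ref{lem-sign}. Theorem A is therefore a consequence of the following statement.

\begin{theorem}
Let $M$ be a compact embedded free boundary minimal hypersurface of $\B^{n+1}$. For every unit vector $v$, each of the sets $M^+$ and $M^-$ has at most one connected component.
\end{theorem}

\begin{proof}
Since $v$ can be replaced by $-v$, it is enough to consider $M^+$. Suppose that $M^+=M_1\cup M_2$, where $M_1$ and $M_2$ are disjoint, nonempty and open in $M$. Lemma \ref{lem-sep}, applied to $(x,y)$ and to $(y,x)$, gives
\begin{equation}\label{eq-decay}
Q_0(x,y)\le C\min\{f(x),f(y)\}\qquad\text{on }M_1\times M_2.
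\end{equation}
Fix $(x_0,y_0)\in M_1\times M_2$, choose $\delta>0$ with $C\delta<Q_0(x_0,y_0)$, and set
\begin{align*}
K&=\{(x,y)\in M_1\times M_2:\ f(x)\ge\delta,\ f(y)\ge\delta\},\\
U&=\{(x,y)\in M_1\times M_2:\ f(x)>\delta,\ f(y)>\delta\}.
\end{align*}
The set $U$ is open in $M\times M$. The set $K$ is compact, because each $M_i$ is closed in $M^+$, and it does not meet the diagonal. Hence $Q_\eps$ is continuous on $K$, and $Q_\eps\to Q_0$ uniformly on $K$ as $\eps\to0$.

By \eqref{eq-decay}, we have $(x_0,y_0)\in U$ and
\[
Q_0\le C\delta<Q_0(x_0,y_0)\qquad\text{on }K\setminus U.
\]
So, for small $\eps>0$, the maximum of $Q_\eps$ over $K$ is attained at a point of $U$. This is a local maximum at a pair of distinct points of $M^+$, which contradicts Proposition \ref{prop-max}.
\end{proof}

\end{document}
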